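\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}

\title{Brownian motion conditioned on its exponential functionals:\\
a short proof of the Baudoin--O'Connell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Brownian motion with drift in $\R^n$ and a finite family of its exponential
functionals. Baudoin and O'Connell showed that conditioning these functionals to follow an
exponential tilt of their smooth joint density produces the unique strong solution of a
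stochastic differential equation of gradient type. We give a short proof of this theorem in full
generality. The Riemann--Lebesgue lemma and a self-similarity argument replace H\"ormander's
theorem, and no conditional densities or non-explosion estimates are needed. We also recover the
description of the Laplace transform as a bounded solution of a Schr\"odinger equation and, for
simple roots, as a class-one Whittaker function.
\end{abstract}

\section{Introduction}

Suppose that $X$ is a real Brownian motion with drift $\mu>0$, started at zero, and put
$A=\int_0^\infty e^{-2X_s}ds$. By a theorem of Dufresne~\cite{duf}, $1/(2A)$ is gamma
distributed with parameter $\mu$. Hence
\[
e^{\mu x}\,\E\exp\left(-\tfrac12e^{-2x}A\right)=\frac{2^{1-\mu}}{\Gamma(\mu)}K_\mu(e^{-x}),
\]
with $K_\mu$ the Macdonald function. The logarithmic derivative of this expression is the drift
of the diffusion which Matsumoto and Yor~\cite{my} found in their exponential version of Pitman's
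theorem. The reason is that this diffusion is a Brownian motion with drift, conditioned on the law
of its exponential functional in the sense of~\cite{b}.

Baudoin and O'Connell~\cite[Theorem 3.1]{bo} extended this picture to a Brownian motion in $\R^n$
and the functionals $\int_0^\infty e^{-2\alpha_i(X_s)}ds$, where $\alpha_1,\ldots,\alpha_d$ are
distinct linear forms which are positive on the drift. These functionals have a smooth joint
density. A function $h$, obtained from their Laplace transform, takes the place of
$K_\mu(e^{-x})$. The theorem says that the equation
\[
dZ_t=\nabla\log h(Z_t)\,dt+d\beta_t
\]
has a unique strong solution for all time, and that this solution is the Brownian motion
conditioned on its functionals having an exponentially tilted law. When the $\alpha_i$ are simple
roots, $h$ is a Whittaker function. In that case the diffusion has since been constructed by path
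transformations~\cite{oc,ch} and, in type $A$, interpreted as a killed Brownian motion conditioned
to survive~\cite{ka}. For general $\alpha_i$, the only proof we know is the original one.

That proof first verifies H\"ormander's bracket condition and uses hypoellipticity to obtain the
density. It then computes the conditional densities given the past, derives a path-dependent
equation for a general conditioning, and specialises it. Finally it rules out explosion by means
of the Schr\"odinger equation for $h$, an intertwining relation and a Lyapunov function. None of
these steps is needed below. For the density, we freeze the whole path except for one Gaussian
variable. The Riemann--Lebesgue lemma then gives a factor which tends to zero in the equation for
the characteristic function, and self-similarity upgrades this to decay faster than every power.
For the diffusion, we note that the conditioned law is an explicit reweighting of Wiener measure.
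Girsanov's theorem thus gives one solution which lives for ever, and this excludes explosion
without any estimate.

Several of the ideas have a history. The reweighting is a Doob transform, of the kind used
in~\cite{b,bo} and in Feynman--Kac penalisation~\cite{rvy}. The passage from a weak to a strong
solution is an elementary case of the Yamada--Watanabe principle~\cite{yw}. The Jacobian argument
in Lemma~\ref{curve} goes back at least to Ragozin~\cite{rag}. Deducing Fourier decay from a
distributional fixed point equation is a method of Liu~\cite{liu} and of Fill and Janson~\cite{fj},
developed for vectors by Leckey~\cite{le}. Those works treat equations with several branches,
whereas ours has one, and the decay has to come from the additive term. We have not seen the
resulting proof of Proposition~\ref{density} elsewhere.

The paper is arranged in three further sections. Section 2 treats the Laplace transform and the
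density, and section 3 states and proves the theorem. These two sections use only textbook
analysis and stochastic calculus~\cite{ry}. Section 4, on which the theorem does not depend,
recovers the link with Whittaker functions.

\section{The joint law of the exponential functionals}

We identify vectors with linear forms, writing $\alpha(x)=(\alpha,x)$. Fix distinct vectors
$\alpha_1,\ldots,\alpha_d\in\R^n$, not necessarily linearly independent, and a drift $\mu$ in the
open cone
\[
\Omega=\{x\in\R^n:\ \alpha_i(x)>0,\ 1\le i\le d\}.
\]
Let $X$ be the coordinate process on $C(\R_+,\R^n)$, with filtration $(\F_t)$. Let $\PP_x$ be the
law under which $B_t=X_t-x-\mu t$ is a standard Brownian motion. Put
\[
A_t=(A_t^1,\ldots,A_t^d),\qquad A^i_t=\int_0^te^{-2\alpha_i(X_s)}ds,\qquad 0\le t\le\infty .
\]
Since $X_t/t\to\mu$, the vector $A_\infty$ is almost surely finite. By translation,
\begin{equation}\label{shift}
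\text{$(A^i_\infty)_{i\le d}$ under $\PP_x$ has the law of
$(e^{-2\alpha_i(x)}A^i_\infty)_{i\le d}$ under $\PP_0$.}
\end{equation}

\subsection{The Laplace transform}

Fix $\theta\in\R^d$, and write $L=\frac12\Delta+(\mu,\nabla)$ and
\[
V(x)=\sum_{i=1}^d\theta_i^2e^{-2\alpha_i(x)},\qquad
S_t=\int_0^tV(X_s)\,ds=\sum_{i=1}^d\theta_i^2A^i_t .
\]
The functions denoted $j_\mu^\theta$ and $h_\mu^\theta$ in~\cite{bo} are
\begin{equation}\label{j}
j(x)=\E_xe^{-S_\infty}=\E_0\exp\Big(-\sum_{i=1}^d\theta_i^2e^{-2\alpha_i(x)}A^i_\infty\Big),
\qquad h(x)=e^{\mu(x)}j(x).
\end{equation}
Clearly $0<j\le1$. Also $j$ is smooth: after discarding the indices with $\theta_i=0$, it is a
Laplace transform evaluated at a point of the open positive orthant which depends smoothly on $x$.

\begin{prop}\label{mart}
The martingale $M_t=\E_x[e^{-S_\infty}\mid\F_t]$ satisfies
$dM_t=M_t\,(\nabla\log j(X_t),dB_t)$. Moreover $Lj=Vj$.
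\end{prop}

\begin{proof}
By the Markov property, $M_t=e^{-S_t}j(X_t)$. It\^o's formula gives
\[
dM_t=M_t\,(\nabla\log j(X_t),dB_t)+e^{-S_t}(Lj-Vj)(X_t)\,dt .
\]
As $M$ is a martingale, the finite variation part vanishes. Its integrand is continuous, so at
$t=0$ we obtain $(Lj-Vj)(x)=0$.
\end{proof}

\subsection{The density}

We begin with a fact about measures carried by curves.

\begin{lem}\label{curve}
Let $F:\R\to\R^d$ be real analytic, with $F_1',\ldots,F_d'$ linearly independent functions, and
let $\xi$ be a standard normal variable. Then $\E e^{\ii(\lambda,F(\xi))}\to0$ as
$\|\lambda\|\to\infty$.
\end{lem}

\begin{proof}
The vectors $F'(u)$, $u\in\R$, span $\R^d$. So the analytic function
$\det(F'(u_1),\ldots,F'(u_d))$ is not identically zero, and is therefore non-zero almost
everywhere. It is the Jacobian of the map $(u_1,\ldots,u_d)\mapsto F(u_1)+\cdots+F(u_d)$, which is
thus a local diffeomorphism off a closed null set. It follows that the sum of $d$ independent
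copies of $F(\xi)$ has a density. By the Riemann--Lebesgue lemma, its characteristic function
$(\E e^{\ii(\lambda,F(\xi))})^d$ tends to zero.
\end{proof}

\begin{prop}\label{density}
Under $\PP_0$, the vector $A_\infty$ has a $C^\infty$ density $p$ on $\R^d$.
\end{prop}

\begin{proof}
Let $\varphi(\lambda)=\E_0e^{\ii(\lambda,A_\infty)}$. By Fourier inversion, it is enough to show
that $\|\lambda\|^m|\varphi(\lambda)|$ is bounded for each integer $m\ge1$.

Choose a unit vector $v\in\Omega$ such that the numbers $\alpha_i(v)$ are distinct; this only
requires avoiding finitely many hyperplanes. Set
\[
\xi=(v,\,2B_{1/2}-B_1),\qquad \tau(s)=\min(s,1-s)^+,\qquad Y_s=X_s-\xi\tau(s)v .
\]
Then $\xi$ is standard normal and $\E_0[\xi B_s]=\tau(s)v$. Hence $\xi$ is uncorrelated with, and
so independent of, the Gaussian process $Y$. We have $A_1=F(\xi)$, where
\[
F_i(u)=\int_0^1e^{-2\alpha_i(Y_s)}e^{-2u\tau(s)\alpha_i(v)}\,ds .
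\]
Fix the path $Y$. The functions $F_i$ are entire. Since $\max\tau=1/2$, differentiating under the
integral shows that $|u|^{-1}\log|F_i'(u)|\to\alpha_i(v)$ as $u\to-\infty$. The $F_i'$ therefore
grow at distinct exponential rates, and are linearly independent. By Lemma~\ref{curve}, almost
surely,
\begin{equation}\label{chi}
\chi(\lambda):=\E_0\big[e^{\ii(\lambda,A_1)}\mid Y\big]\longrightarrow0
\qquad\text{as }\|\lambda\|\to\infty .
\end{equation}

Next, $A_\infty=A_1+DA'$, where $D$ is the diagonal matrix with entries $e^{-2\alpha_i(X_1)}$ and
$A'$ is a copy of $A_\infty$ independent of $\F_1$. Since $X_1=Y_1$, conditioning first on $\F_1$
and then on $Y$ gives
\begin{equation}\label{fixed}
\varphi(\lambda)=\E_0\big[e^{\ii(\lambda,A_1)}\varphi(D\lambda)\big]
=\E_0\big[\chi(\lambda)\varphi(D\lambda)\big].
\end{equation}
The variable $\kappa=\exp(2\max_i|\alpha_i(X_1)|)\ge1$ has finite moments of all orders, and
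$\|\lambda\|\le\kappa\|D\lambda\|$. By (\ref{chi}) and dominated convergence, there is an $r$ such
that
\[
\E_0\big[\kappa^m|\chi(\lambda)|\big]\le\tfrac12\qquad\text{for }\|\lambda\|\ge r .
\]
For $R>0$, put $w(\lambda)=\min(\|\lambda\|,R)^m$ and $C_R=\sup w|\varphi|$, which is finite. Since
$w(\lambda)\le\kappa^mw(D\lambda)$, equation (\ref{fixed}) shows that, for $\|\lambda\|\ge r$,
\[
w(\lambda)|\varphi(\lambda)|
\le\E_0\big[\kappa^m|\chi(\lambda)|\;w(D\lambda)|\varphi(D\lambda)|\big]\le\tfrac12C_R .
\]
For $\|\lambda\|<r$ the left-hand side is at most $r^m$. Thus $C_R\le\max(r^m,C_R/2)$, which forces
$C_R\le r^m$. As $r$ does not depend on $R$, we may let $R\to\infty$.
\end{proof}

\section{The conditioned Brownian motion}

Following~\cite{b,bo}, the law of $X$ \emph{conditioned on $A_\infty$ having law $\pi$} is the
mixture
\[
\int\PP_x(\,\cdot\mid A_\infty=y)\,\pi(dy).
\]
If $\pi$ has density $g$ with respect to the law of $A_\infty$, then this mixture is simply
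$g(A_\infty)\cdot\PP_x$, by the definition of conditional probability. We take
\begin{equation}\label{pi}
\pi_x(dy)=\frac{e^{-\sum_i\theta_i^2y_i}}{j(x)}\;e^{2\sum_i\alpha_i(x)}\,
p\big(e^{2\alpha_1(x)}y_1,\ldots,e^{2\alpha_d(x)}y_d\big)\,dy .
\end{equation}
By (\ref{shift}), this corresponds to $g(y)=e^{-\sum_i\theta_i^2y_i}/j(x)$. The conditioned law is
therefore
\[
\QQ_x=\frac{e^{-S_\infty}}{j(x)}\cdot\PP_x .
\]
We can now state and prove the theorem of Baudoin and O'Connell.

\begin{thm}\label{main}
Let $\theta\in\R^d$ and $x\in\R^n$, and let $\beta$ be a standard Brownian motion in $\R^n$. There
is a unique process $Z$, adapted to the filtration of $\beta$, such that
\begin{equation}\label{sde}
Z_t=x+\int_0^t\nabla\log h(Z_s)\,ds+\beta_t,\qquad t\ge0 .
\end{equation}
Its law is $\QQ_x$. That is, $Z$ is distributed as a Brownian motion with drift $\mu$, started at
$x$ and conditioned on $A_\infty$ having the law (\ref{pi}).
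\end{thm}

\begin{proof}
Write $b=\nabla\log h=\mu+\nabla\log j$, a smooth vector field. The measure $\QQ_x$ is equivalent
to $\PP_x$, with density process $M_t/j(x)$. By Proposition~\ref{mart} and Girsanov's theorem,
\begin{equation}\label{weak}
\tilde\beta_t=B_t-\int_0^t\nabla\log j(X_s)\,ds=X_t-x-\int_0^tb(X_s)\,ds
\end{equation}
is a standard Brownian motion under $\QQ_x$.

Now consider, for a continuous path $\omega$, the deterministic equation
\begin{equation}\label{ode}
z(t)=x+\int_0^tb(z(s))\,ds+\omega(t),\qquad t\ge0 .
\end{equation}
Let $b_k$ be a globally Lipschitz field which agrees with $b$ on the ball of radius $k$. With $b_k$
in place of $b$, Picard iteration gives a unique solution $z_k(\omega)$, whose value at time $t$
is a Borel function of $\omega|_{[0,t]}$. On an interval $[0,T]$, a path which stays in that ball
solves (\ref{ode}) if and only if it equals $z_k(\omega)$. Consequently (\ref{ode}) has at most one
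solution. It has one exactly when $\omega$ belongs to the Borel set
\[
\mathcal G=\Big\{\omega:\ \sup_k\sup_{t\le T}\|z_k(\omega)(t)\|<\infty
\text{ for }T=1,2,\ldots\Big\},
\]
and the solution is then $\Phi(\omega)=\lim_kz_k(\omega)$.

By (\ref{weak}), $X$ solves (\ref{ode}) for all time with $\omega=\tilde\beta$. Hence
$\tilde\beta\in\mathcal G$ and $X=\Phi(\tilde\beta)$, $\QQ_x$-almost surely. This says that
$\mathcal G$ has full Wiener measure and that $\Phi$ maps Wiener measure to $\QQ_x$. So, for any
Brownian motion $\beta$, the process $Z=\Phi(\beta)$ is the unique solution of (\ref{sde}), and it
has law $\QQ_x$. It is adapted, being the limit of the adapted processes $z_k(\beta)$.
\end{proof}

\begin{rem}
The non-explosion argument in the arXiv version of~\cite{bo} uses the assertion that
$U(x)=\cosh(2\mu(x))/h(x)$ tends to infinity with $\|x\|$. This can fail when $n\ge2$. If $d=1$,
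$\alpha_1=(1,1)$ and $\mu=(1,0)$, then $U(0,t)=1/j(0,t)\to1$ as $t\to\infty$. The proof above uses
no information on the behaviour of $h$ at infinity.
\end{rem}

\section{Bounded solutions and Whittaker functions}

For completeness, we recover the two descriptions of the Laplace transform given
in~\cite[Proposition 2.2(2) and Proposition 5.1]{bo}. The arguments follow that paper, except that
a zero--one law removes the boundary condition from the uniqueness statement.

\subsection{The Schr\"odinger equation}

\begin{prop}\label{unique}
The bounded $C^2$ solutions of $Lf=Vf$ are the constant multiples of $j$. Among them, $j$ is the
only one which tends to $1$ as $\min_i\alpha_i(x)\to\infty$.
\end{prop}

\begin{proof}
The function $j$ is a solution by Proposition~\ref{mart}, and it has the stated limit by (\ref{j})
and dominated convergence. If $f$ is a bounded solution, then $e^{-S_t}f(X_t)$ is a bounded
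martingale. Since $S_\infty<\infty$, the limit $\ell=\lim_{t\to\infty}f(X_t)$ exists almost surely,
and $f(x)=\E_x[\ell e^{-S_\infty}]$. The tail $\sigma$-field of Brownian motion is trivial, so
$\ell$ is $\PP_x$-almost surely a constant $c(x)$. Thus $f=cj$, and $c$ is continuous. The Markov
property gives $c(X_1)=c(x)$ almost surely. As $X_1$ has a positive density, $c$ is constant.
\end{proof}

\subsection{The case of simple roots}

Let $G=N\exp(\mathfrak a)K$ be an Iwasawa decomposition of a connected, noncompact, semisimple Lie
group with finite centre. Use the Killing form to identify $\mathfrak a$ and its dual with $\R^n$,
and take the $\alpha_i$ to be the simple roots. Let $\rho$ be half the sum of the positive roots,
counted with multiplicity, and let $s_0\in K$ represent the longest element of the Weyl group. Fix
a non-degenerate unitary character $\psi$ of $N$, with differential $\ii\eta$. Take $\theta_i$ to
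be the norm of $\eta$ on the root space of $\alpha_i$, for the inner product defined by the Killing
form and the Cartan involution.

For $\nu\in\Omega$, put $1_\nu(ue^xk)=e^{(\nu+\rho)(x)}$, where $u\in N$, $x\in\mathfrak a$ and
$k\in K$. Jacquet's class-one Whittaker function~\cite{ja}, in the coordinates of~\cite{bo}, is
\[
\Psi_\nu(x)=e^{\rho(x)}\int_N1_\nu(s_0ue^{-x})\,\psi(u)^{-1}du .
\]
We quote two classical facts. The integral $c(\nu)=\int_N1_\nu(s_0u)\,du$ is finite~\cite{gk}. The
function $\Psi_\nu$ is smooth and satisfies the quantum Toda equation
$\frac12\Delta\Psi_\nu-V\Psi_\nu=\frac12\|\nu\|^2\Psi_\nu$~\cite{ko,ha}.

\begin{prop}
For $\mu\in\Omega$ and $\nu=-s_0\mu$, we have $h=c(\nu)^{-1}\Psi_\nu$. In particular, the diffusion
of Theorem~\ref{main} has drift $\nabla\log\Psi_\nu$.
\end{prop}

\begin{proof}
Note that $\nu\in\Omega$ and $\|\nu\|=\|\mu\|$. By the Toda equation, $f(x)=e^{-\mu(x)}\Psi_\nu(x)$
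satisfies $Lf=Vf$. The substitution $u\mapsto e^{-x}ue^x$ has Jacobian $e^{-2\rho(x)}$, and
$1_\nu(s_0e^{-x}u)=e^{(\mu+\rho)(x)}1_\nu(s_0u)$. Hence
\[
f(x)=\int_N1_\nu(s_0u)\,\psi(e^{-x}ue^x)^{-1}du .
\]
So $|f|\le c(\nu)$. As $\min_i\alpha_i(x)\to\infty$, the element $e^{-x}ue^x$ tends to the
identity, and $f(x)\to c(\nu)$ by dominated convergence. Proposition~\ref{unique} now gives
$f=c(\nu)j$.
\end{proof}

\end{document}
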